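# The Casimir element and the stability of Lie algebras and superalgebras of Riemannian type

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**0.1.** Let $V$ be a finite dimensional $\mathbb Z_2$-graded space with a non-singular supersymmetric form $B=(\ ,\ )$. Suppose $V$ has an even bracket for which $\omega(x,y,z)=([x,y],z)$ is super-alternating. The Jacobi identity is not assumed. With the usual rule of signs, define $J$ and $K$ by
$$J(x,y,z)=[[x,y],z]+[[y,z],x]+[[z,x],y],\qquad (Kx,y)=\operatorname{str}(\operatorname{ad}x\operatorname{ad}y).$$

Kostant expressed the condition $J=0$ as the constancy of a single element.

- If $V$ is even, the element is $\omega^2$ in the Clifford algebra [Kos1].
- If $V=\mathfrak g_0\oplus\mathfrak v$ is built from a symplectic representation $\nu$, it is the image $\nu_*(\mathrm{Cas})$ of the Casimir element in the Weyl algebra [Kos2].

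In both cases $J$ is a fixed multiple of the component of degree 4. We show that if this component is merely small, and $K$ is near 1, then $V$ is near a Lie algebra or superalgebra. **The constants do not depend on the dimension.**

Write $|T|_2$ for the Hilbert–Schmidt norm of a tensor. Call $V$ *Euclidean* if it is real and even and $-B$ is an inner product. A compact semisimple Lie algebra $\mathfrak g$ with its Killing form is Euclidean, and has $J=0$, $K=1$ and $|\omega_{\mathfrak g}|_2^2=\dim\mathfrak g$. The main theorem, proved in §3, is the following.

**Theorem 0.1.** *There is an absolute constant $C$ with the following property. For every Euclidean $V$ there is a compact semisimple Lie algebra $\mathfrak g$, and there are isometric embeddings of $V$ and $\mathfrak g$ in one Euclidean space, such that*
$$|\omega-\omega_{\mathfrak g}|_2^2+|1_V-1_{\mathfrak g}|_2^2\le C\big(|J|_2^2+|K-1|_2^2\big).$$
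*Here $1_V$ and $1_{\mathfrak g}$ are the orthogonal projections.*

Thus a bracket satisfying the equations up to mean square error $\varepsilon$ per dimension is within $C\varepsilon$, in the same sense, of a sum of algebras from the Killing–Cartan list. The error may be arbitrary on a small part of $V$.

**0.2.** Now let $V$ be a complex superspace with a Hermitian norm for which $V_0\perp V_1$. Say that $V$ has *size at most* $\kappa$ if $B:V\to V^*$ and its inverse have norm at most $\kappa$, and $|\operatorname{ad}x|_2\le\kappa|x|$ for all $x$. Call the norm *adapted* if $B:V\to V^*$ is an isometry.

**Theorem 0.2.** *For every $\kappa$ there are $\varepsilon_0>0$ and $C$ with the following property. Suppose $V$ has size at most $\kappa$, and that for some $\varepsilon\le\varepsilon_0$*
$$|Kx-x|\le\varepsilon|x|,\qquad |J(x,\cdot,\cdot)|_2\le\varepsilon|x|\qquad(x\in V).$$
*Then there are a Lie superalgebra $\mathfrak g$ with non-singular Killing form, of size at most $C$ for that form, and an even map $\varphi:V\to\mathfrak g$ of norm at most $C$ which pulls the Killing form back to $B$, such that*
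$$|\operatorname{ad}\varphi x-\varphi(\operatorname{ad}x)\varphi^t|_2\le C\varepsilon|x|,\qquad \dim\mathfrak g-\dim V\le C|J|_2^2\le C\varepsilon^2\dim V.$$
*The construction is equivariant for norm-preserving automorphisms of $V$.*

By [Kac], $\mathfrak g$ is a direct sum of simple Lie algebras and basic classical Lie superalgebras. In the setting of [Kos2] a mean square hypothesis again suffices.

**Theorem 0.3.** *Let $\mathfrak g_0$ be semisimple with a non-singular invariant form. Let $\nu$ be a symplectic representation on $\mathfrak v$ with $\nu(\mathrm{Cas})=\frac12$. Suppose $\mathfrak g_0\oplus\mathfrak v$ has size at most $\kappa$ for an adapted norm invariant under a compact form of $\mathfrak g_0$.*

*Then there are an ideal $\mathfrak k\subset\mathfrak g_0$, a non-singular submodule $\mathfrak u\subset\mathfrak v$, and a Lie superalgebra $\mathfrak s$ with non-singular Killing form, such that $\mathfrak k$ is a subalgebra of $\mathfrak s_0$ and $\mathfrak u$ is a symplectic $\mathfrak k$-submodule of $\mathfrak s_1$. Each of the following numbers is at most $C(\kappa)|J|_2^2$:*

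1. *the codimension of $\mathfrak u$ in $\mathfrak v$;*
2. *the codimension of $\mathfrak k\oplus\mathfrak u$ in $\mathfrak s$;*
3. *the dimension of the image in $\operatorname{End}\mathfrak u$ of the ideal complementary to $\mathfrak k$.*

The value $\frac12$ is the one taken in a Lie superalgebra when $B$ is its Killing form. Enlarging $V$ cannot be avoided (Remark 2.3).

**0.3.** The exact criterion underlies the Dirac theory of Lie superalgebras; see [HP] and [Sch]. In a fixed dimension, qualitative stability follows from compactness, and the local theory is in [NR].

The closest dimension-free results I know are Kitaev's theorem on approximate $C^*$-algebras [Kit], which has a uniform hypothesis, and the Gowers–Hatami theorem [GH], which has a mean square hypothesis and also enlarges the space. In [GH], as in the comparison theorems of [MR], an exact group is given in advance. Here it has to be found.

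Three ideas are borrowed:

- The iteration in §1 is the standard one (compare [Joh]), applied to the Casimir homotopy from Whitehead's lemma.
- The Bochner estimates in §3 are of the kind used in [BE].
- Improving an almost invariant set by means of a spectral gap is an idea of Kun [Kun].

The constant in Theorem 0.1 comes from a compactness argument and is not computed. I do not prove a mean square theorem for arbitrary brackets on superspaces, and I do not treat singular Killing forms.

## 1. Tensors and the Casimir homotopy

**1.1.** In §§1–2, $C$ denotes constants depending only on $\kappa$, and $e_i,e^i$ are dual bases. Transposes are taken with respect to the bilinear forms. Formulas are written in the even case. They are identities between tensor diagrams, so they hold for superspaces with the rule of signs. Splitting into homogeneous components shows that these signs affect norms only by bounded factors.

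Let $T$ be a tensor and $S$ a set of its legs. Regard $T$ as an operator from the legs in $S$ to the others, and let $\|T\|_{S,q}$ be its Schatten $q$-norm. If $S$ or its complement is empty, this is $|T|_2$. Let $|T|_\infty$ be the maximum of $\|T\|_{S,\infty}$ over all other $S$.

Suppose $T$ is given by a connected diagram of bounded size with tensors $T_v$ at the vertices. Orient the internal edges without directed cycles. Orient the free legs in $S$ inward and the others outward. Let $S_v$ be the set of legs entering $v$.

**Lemma 1.1.** *(a) $\|T\|_{S,\infty}\le C\prod_v\|T_v\|_{S_v,\infty}$.*

*(b) If there are two vertices, each with a free leg, then $|T|_\infty\le C|T_1|_\infty|T_2|_\infty$ and $|T|_2\le C|T_1|_2|T_2|_\infty$.*

*(c) Fix $v$. Suppose every other vertex has a free leg, an entering leg and a leaving leg, and carries a tensor with $|\cdot|_\infty\le C$. Then $\|T\|_{S,q}\le C\|T_v\|_{S_v,q}$ for $2\le q\le\infty$.*

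**Proof.** Order the vertices along the orientation. Then $T$ is a composite of operators $T_v\otimes1$, permutations, and copies of $B^{\pm1}$ acting on single legs. This gives (a).

In (b), for any proper non-empty $S$, one vertex has an inward free leg and the other has an outward one. Orient from the former to the latter. For the second inequality take $S$ empty and make $T_1$ the source.

In (c), $T$ is linear in $T_v$. The case $q=\infty$ is (a). The case $q=2$ is (a) with $v$ as the only source and all free legs outward. Now interpolate between Schatten classes. QED

**1.2. Proposition 1.2.** *Suppose $|J|_\infty\le\eta$ and $\|K-1\|_\infty\le\eta$, where $\eta$ is small in terms of $\kappa$. Then the bracket $\mu$ is within $C\eta$, in $|\cdot|_\infty$, of a Lie superalgebra bracket on $V$. The construction is equivariant.*

**Proof.** For any skew bracket, define $d$ on $V$-valued cochains by the Chevalley–Eilenberg formula. Cartan's formula $\iota_xd+d\iota_x=L_x$ and the Bianchi identity $dJ=0$ hold without the Jacobi identity. Also
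$$J_{\mu+\beta}=J_\mu-d\beta+J_\beta .$$

Put $h\xi=\sum[e^i,\iota_{e_i}\xi]$ and $\Omega=\sum\operatorname{ad}e^i\operatorname{ad}e_i$, and write
$$t(x)=\sum t'\otimes t''=\sum_i\big([x,e^i]\otimes e_i+e^i\otimes[x,e_i]\big).$$
For a 3-cochain $\xi$, Cartan's formula gives
$$(dh+hd)\xi(x,y,z)=\Omega\,\xi(x,y,z)+\sum_{\rm cyc}\Big(\sum[t',\xi(t'',y,z)]-\sum_iJ(x,e^i,\xi(e_i,y,z))\Big).$$
Take $\xi=J$ and $\mu'=\mu+hJ$. Lemma 1.1(b) gives $|\mu'-\mu|_\infty\le C|J|_\infty$ and
$$|J_{\mu'}|_\infty\le C\big(\|\Omega-1\|_\infty+|t|_\infty+|J|_\infty\big)|J|_\infty .$$

For the initial bracket $t=0$ and $\Omega=K$. Iterate, keeping $B$ fixed. While the bracket stays within $O(\eta)$ of the initial one, the factor in parentheses is $O(\eta)$. So $|J|_\infty$ is at least halved at each step, and the total correction is $O(\eta)$. QED

## 2. Approximate derivations and the Weyl algebra

**2.1.** Let $\mathfrak o=\mathfrak{osp}(V)$, with the form $\langle X,Y\rangle=\operatorname{str}XY$ and the Hilbert–Schmidt norm. Let $a=\operatorname{ad}:V\to\mathfrak o$. Then $a^ta=K$ and $a^tX=\sum[Xe^i,e_i]$. Define operators on $\mathfrak o$ by
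$$\mathcal JX=\sum J(Xe^i,e_i,\cdot),\qquad \Pi X=2\sum(\operatorname{ad}e^i)X(\operatorname{ad}e_i)=\sum[\operatorname{ad}Xe^i,\operatorname{ad}e_i].$$
The two expressions for $\Pi$ agree because, by invariance of $B$, each satisfies
$$(w,(\Pi X)z)=\langle[az,aw],X\rangle.\tag{2.1}$$
The operator $\Pi$ is symmetric, $|\Pi|_\infty\le C$, and
$$\mathcal J=aa^t-\Pi.\tag{2.2}$$

Put $(DX)(y,z)=X[y,z]-[Xy,z]-[y,Xz]$. Then $D(ax)=-J(x,\cdot,\cdot)$, and
$$\sum[e^i,(DX)(e_i,z)]=(\Pi X)z-KXz.\tag{2.3}$$

Let $\varepsilon_q=\|J\|_{\ell,q}+\|K-1\|_q$, where $\ell$ is a single leg. The choice of $\ell$ is immaterial up to a constant, since $J$ is an alternating 4-form.

**Lemma 2.1.** *For $2\le q\le\infty$ the operators $D\Pi$, $\ \Pi^2-\Pi$ and $(\Pi-1)a$ have $q$-norm at most $C\varepsilon_q$.*

**Proof.** The expression $\omega([x_1,x_2],[x_3,x_4],x_5)$ changes sign under the even permutation exchanging the two pairs. Its alternation therefore vanishes. This is a ten term identity
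$$\sum\pm([x_i,x_j],J(x_k,x_l,x_m))=0.$$
Substitute $(x_4,x_5)=(Xe^i,e_i)$ and sum over $i$.

- The three terms with $x_4,x_5$ inside $J$ give $-D(\mathcal JX)$.
- The term with both outside gives $\pm(a^tX,J(x_1,x_2,x_3))$.
- The other six have the shape $\sum([x_1,Xe^i],J(x_2,x_3,e_i))$. Orient their internal edge from $J$ to $\omega$. Then only one leg enters $J$.

By Lemma 1.1(c), $\|D\mathcal J\|_q\le C\varepsilon_q$. The same bound holds for $Da$, and so for $D\Pi$ by (2.2). Now apply (2.3) to $\Pi X$ and to $ax$. The terms containing $K-1$ are again bounded by Lemma 1.1(c). QED

**2.2.** Assume now that we are in one of two cases:

(i) $q=\infty$ and $\varepsilon_\infty$ is small;

(ii) $V$ is Euclidean, $K\le2$, and $q\in\{2,4\}$.

Let $E$ be the spectral projection of $\Pi$ for the half plane $\operatorname{Re}z>\frac12$, and let $W=E\mathfrak o$. In case (i), $E$ is given by the convergent series
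$$2E-1=(2\Pi-1)\big(1+4(\Pi^2-\Pi)\big)^{-1/2}.$$
In case (ii), $\Pi$ is self-adjoint. In both cases $E$ is symmetric and bounded, so $\langle\ ,\ \rangle$ is non-singular on $W$ with bounded inverse. Also $\Pi$ has a bounded inverse on $W$, and
$$\|E-\Pi\|_q+\|(\Pi^{-1}-1)|_W\|_q+\|D|_W\|_q+\|(1-E)a\|_q\le C\varepsilon_q.\tag{2.4}$$

Give $W$ the bracket $E[X,Y]$. It leaves $\langle\ ,\ \rangle$ invariant. Put $\pi=a^t|_W$, so that $\pi^t=Ea$ and $\|\pi\pi^t-1\|_q\le C\varepsilon_q$.

**Proposition 2.2.** *The space $W$ has size at most $C$, and $\|K_W-1\|_q\le C\varepsilon_q$. The operator $X\mapsto\operatorname{ad}_WX-\pi^tX\pi$ has $q$-norm at most $C\varepsilon_q$. Moreover*
$$|J_W|_\infty\le C\varepsilon_\infty^2\ \text{ in case (i)},\qquad |J_W|_2\le C\varepsilon_4^2\ \text{ in case (ii)}.$$

**Proof.** The inclusion $\iota:W\to\mathfrak o$ is a tensor with one $W$-leg and two $V$-legs. By (2.2),
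$$\iota=a\pi+u,\qquad u=aa^t(\Pi^{-1}-1)-\mathcal J\Pi^{-1}.$$
Hence $|u|_\infty,|\iota|_\infty\le C$, and
$$\|u\|_{\ell,q}\le C\varepsilon_q\quad\text{for either $V$-leg }\ell.\tag{2.5}$$

For $X,Y\in W$ we have
$$[X,Y]=a(X\pi Y)+(DX)(\pi Y,\cdot)+[X,uY].\tag{2.6}$$
Take $X$ as the only input. By (2.4), (2.5) and Lemma 1.1(c), the last two terms have $q$-norm at most $C\varepsilon_q$. Applying $E$ gives the assertions about the size and about $\operatorname{ad}_W$.

It follows that the Killing form of $W$ is $\operatorname{str}(X\pi\pi^tX'\pi\pi^t)$, up to $C\varepsilon_q$. By Lemma 1.1(c), each $\pi\pi^t$ may be replaced by 1 at the same cost. This bounds $K_W-1$.

Put $\beta(X,Y)=(1-E)[X,Y]$. The Jacobi identity in $\mathfrak o$ gives
$$\langle J_W(X,Y,Z),T\rangle=-\sum_{{\rm cyc}\ X,Y,Z}\langle\beta(X,Y),\beta(Z,T)\rangle.\tag{2.7}$$
By (2.6) and (2.4), $\beta$ has $q$-norm at most $C\varepsilon_q$ at each $W$-leg.

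For the $\mathfrak o$-leg, let the input be $Z$ and put $Z'=(1-E)Z$. By (2.1),
$$\langle\beta(X,Y),Z\rangle=(\pi Y,(\Pi Z')\pi X)+\langle[uX,Y],Z'\rangle+\langle[a\pi X,uY],Z'\rangle.$$
The first term is controlled by $\|\Pi(1-E)\|_q\le C\varepsilon_q$. In the other two, orient the internal edge away from $u$, so that (2.5) applies. Thus $\beta$ has $q$-norm at most $C\varepsilon_q$ at all three legs.

In case (i), finish with (2.7) and Lemma 1.1(b). In case (ii), use $|\beta^t\beta|_2=\|\beta\|_{\mathfrak o,4}^2$. QED

**2.3. Proof of Theorem 0.2.** By Proposition 2.2, Proposition 1.2 applies to $W$ with $\eta=C\varepsilon$. Let $\mathfrak g$ be $W$ with the resulting Lie bracket. Its Killing form is within $C\varepsilon$ of $\langle\ ,\ \rangle$.

The pullback of that form by $\pi^t$ is $(Sx,y)$, with $\|S-1\|_\infty\le C\varepsilon$. Put $\varphi=\pi^tS^{-1/2}$. Up to errors of Hilbert–Schmidt norm $C\varepsilon|x|$,
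$$\operatorname{ad}\varphi x\approx\operatorname{ad}_W(Eax)\approx\pi^t(\operatorname{ad}x)\pi\approx\varphi(\operatorname{ad}x)\varphi^t .$$

On $\ker\pi$ we have $|\mathcal JX|=|\Pi X|\ge|X|/2$. Hence
$$\dim\mathfrak g-\dim V=\dim\ker\pi\le4|\mathcal J|_2^2.$$
Every step is equivariant. QED

**Remark 2.3.** Let $V$ be the orthocomplement, in $\mathfrak{sl}(2n|n)$, of the centre of the even part. Give it the projected bracket and the restricted Killing form. With the matrix norm suitably scaled, its size is bounded.

A normalized central element acts on $V$ by a derivation $z$ with $|z|_2=1$ and operator norm $1/2n$. So Theorem 0.2 applies with $\varepsilon=O(1/n)$. But $\mathcal Jz=-Kz$ by (2.2) and (2.3). By Lemma 1.1(b), every Lie bracket on $V$ itself is therefore at distance bounded below from the given one.

**2.4. Proof of Theorem 0.3.** For $V=\mathfrak g_0\oplus\mathfrak v$, the 4-form $J$ vanishes unless all its arguments lie in $\mathfrak v$ [Kos2, proof of Theorem 2.8]. On $\mathfrak v$ one has $K=2\nu(\mathrm{Cas})=1$. Fix small constants $s$ and $\eta$, with $\eta$ much smaller than $s$.

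Let $\Gamma$ be the positive operator on $\mathfrak v$ with Hermitian form $|J(x,\cdot,\cdot)|_2^2$. Let $\sigma$ be the antiunitary map relating $B$ to the Hermitian product. Let $\mathfrak u$ be the spectral subspace of $\Gamma+\sigma\Gamma\sigma^{-1}$ for $[0,\eta^2]$. It is a submodule, and it is stable under $\sigma$, hence non-singular. Its codimension is at most $2|J|_2^2/\eta^2$.

Replace $\mathfrak v$ by $\mathfrak u$. This simply restricts $J$, so now $\|J\|_{\ell,\infty}\le\eta$. The new $K$ is 1 on $\mathfrak u$, and it is a scalar $k$ on each simple ideal of $\mathfrak g_0$.

For $x\in\mathfrak u$ we have $\mathcal J(ax)=0$, and therefore $\Pi(ax)=ax$. By (2.1), $(w,\Pi(ax)z)$ is alternating in $x,z,w$. Consequently $\Pi(ae)=\nu(e)$ on $\mathfrak u$ for $e\in\mathfrak g_0$. By (2.2), for $e$ in a simple ideal,
$$\mathcal J(ae)=\mathcal J\nu(e)=(k-1)\nu(e).\tag{2.8}$$

Let $\mathfrak l$ be the sum of the simple ideals with $|k-1|>s$, and let $\mathfrak k$ be the complementary ideal. By (2.8), $\nu(\mathfrak l)$ is spanned by eigenvectors of $\mathcal J$ with eigenvalues of modulus greater than $s$. Thus $\dim\nu(\mathfrak l)\le C|J|_2^2/s^2$.

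Also $\nu|_{\mathfrak l}=\mathcal Ja(K-1)^{-1}$. This tensor has operator norm at most $C\eta/s$ at each $\mathfrak u$-leg, and Hilbert–Schmidt norm at most $C|J|_2/s$. Deleting $\mathfrak l$ changes $J$ and $K|_{\mathfrak u}$ by contractions of two copies of it, and leaves $K|_{\mathfrak k}$ unchanged. So $\mathfrak k\oplus\mathfrak u$ satisfies the hypotheses of Theorem 0.2 with $\varepsilon=s+C\eta/s$, and its Jacobi tensor has Hilbert–Schmidt norm at most $C|J|_2/s$.

Let $\mathfrak s$ be the Lie superalgebra given by that theorem. By equivariance, $\mathfrak k$ acts faithfully on $\mathfrak s$ by derivations, and $\varphi$ embeds $\mathfrak u$ in $\mathfrak s_1$ as a symplectic module. Formulas (2.2) and (2.3), applied to $\mathfrak s$ with its Killing form, show that every such derivation is inner. This embeds $\mathfrak k$ in $\mathfrak s_0$. The remaining bound is the dimension estimate of Theorem 0.2. QED

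## 3. Removal of the defect and the main theorem

**3.1.** From now on $V$ is Euclidean and constants are absolute. Take a real orthonormal basis, and write $[e_i,e_j]=\sum\omega_{ijk}e_k$. Put
$$A_i=\operatorname{ad}e_i,\qquad J_{ij}=J(e_i,e_j,\cdot),$$
$$\Phi(Y)=\sum A_i^tYA_i,\qquad G=\sum J_{ij}^tJ_{ij}+(K-1)^2,\qquad \Xi=\operatorname{tr}G .$$
Thus $\Xi=|J|_2^2+|K-1|_2^2$. The map $\Phi$ is positive and symmetric for the trace, and $\Phi(1)=K$.

Proposition 2.2 reduces the Jacobi error from $\operatorname{tr}G$ to $C\operatorname{tr}G^2$. This is a gain only when the error is spread out. Deleting the subspace on which it is concentrated creates new errors, so that subspace must be chosen with care.

**Proposition 3.1.** *For every $\theta>0$ there is $N$ with the following property. Whenever $\frac12\le K\le2$, there is an orthogonal projection $Q$ such that*
$$\operatorname{tr}Q\le N\,\Xi,\qquad \big|Q^\perp(G+\Phi Q)Q^\perp\big|_2^2\le\theta\,\Xi .$$

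The proof occupies §§3.2–3.4. Suppose the proposition fails for some $\theta$, and let $V_m$ be a counterexample for $N=m$. Then $\Xi>0$. We suppress $m$ and write
$$\tau=\operatorname{tr}/\Xi,\qquad \|T\|=|T|_2/\sqrt\Xi,\qquad \operatorname{Lim}=\lim_{\lambda\to0}\limsup_{m\to\infty}.$$

**3.2.** Put $w=\sum_{k\ge0}4^{-k}\Phi^k(G)$. Then
$$G\le w\le C,\qquad \tau(w)\le2,\qquad \Phi(w)\le4w.$$
Let $S_\lambda$ be the spectral projection of $w$ for $(\lambda,\infty)$. Then $\tau(S_\lambda)\le2/\lambda$ and $\Phi(S_\lambda)\le4w/\lambda$.

After passing to a subsequence, the measures $\mu_m(I)=\tau(w1_I(w))$ converge vaguely on $(0,\infty)$ to a finite measure. By a diagonal argument we may choose $\lambda_m\to0$ so slowly that
$$\operatorname{Lim}\ \mu_m\big((\lambda_m^2,\lambda]\big)=0.\tag{3.1}$$

Let $H$ denote both $S_{\lambda_m}$ and its range, and put $\rho_i=HA_iH$. Then
$$R_{ij}:=[\rho_i,\rho_j]-\sum_k\omega_{ijk}\rho_k=R'_{ij}+R''_{ij},$$
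where
$$R'_{ij}=-HJ_{ij}H,\qquad R''_{ij}=HA_jH^\perp A_iH-HA_iH^\perp A_jH .$$

Consider sequences of operators on $H$, possibly carrying indices in $V$, with $|\cdot|_\infty$ bounded. We use three terms.

- $T$ is *tight* if $\|T\|$ is bounded and $\operatorname{Lim}\|T-S_\lambda TS_\lambda\|=0$.
- $T$ is *negligible* if $\|TS_\lambda\|+\|S_\lambda T\|\to0$ as $m\to\infty$, for each $\lambda$.
- A family $T(\lambda)$ is *remote* if $|T(\lambda)|_\infty$ is bounded independently of $\lambda$, each $T(\lambda)$ is tight, and $\operatorname{Lim}\big(\|T(\lambda)S_{\lambda_0}\|+\|S_{\lambda_0}T(\lambda)\|\big)=0$ for each $\lambda_0$.

By (3.1), $R'$ and $(HGH)^{1/2}$ are tight. So is $\rho S_{\lambda_0}$, because for $\lambda<\lambda_0$
$$\|(H-S_\lambda)\rho S_{\lambda_0}\|^2\le(4/\lambda_0)\,\mu_m\big((\lambda_m,\lambda]\big).\tag{3.2}$$
The same inequality shows that $[\rho,S_\lambda]$ is remote.

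The tensor $R''$ is negligible. Indeed
$$\sum_{i,j}\|HA_iH^\perp A_jS_\lambda\|^2\le(4/\lambda)\,\tau\big(\Phi(H)\,wH^\perp\big).$$
The spectral interval $(\lambda_m^2,\lambda_m]$ of $w$ contributes $o(1)$ to the trace, by (3.1). The interval $[0,\lambda_m^2]$ contributes at most $8\lambda_m$, since $\Phi(H)\le4w/\lambda_m$.

A *word* is a product of such operators in which some indices belonging to different factors are summed.

**Lemma 3.2.** *Consider words whose unspecified factors are copies of $\rho$.*

*(a) A word with one tight factor is tight.*

*(b) A word with one tight and one negligible factor has norm tending to 0.*

*(c) A word with one tight and one remote factor has $\operatorname{Lim}\|\cdot\|=0$. Hence a word with one remote factor is remote.*

**Proof.** Words are bounded in $|\cdot|_\infty$ by Lemma 1.1(b). Choose any factor. Order the factors by starting with it, then moving left, then moving right. Lemma 1.1(a) shows that the norm $\|\cdot\|$ of the word is at most a constant times that of the chosen factor.

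Thus, with small error, a tight factor may be flanked by projections $S_\lambda$. By (3.2) we may then insert, one at a time and with small error, a projection $S_{\lambda'}$ beyond each successive $\rho$. Continue until a projection reaches the end of the word, or the negligible or remote factor. QED

**3.3.** On symmetric operators on $H$ put
$$D_i=[\rho_i,\cdot\,],\qquad \nabla Y=(D_iY)_i,\qquad \Delta=\nabla^*\nabla=-\sum D_i^2.$$
On families $\xi=(\xi_j)$ of symmetric operators put
$$(\nabla_i\xi)_j=D_i\xi_j-\tfrac12\sum_k\omega_{ijk}\xi_k,\qquad \Delta_1=-\sum\nabla_i^2+\tfrac14K,$$
where $K$ acts on the index $j$. Explicitly,
$$(\Delta_1\xi)_j=\Delta\xi_j+\sum_{i,k}\omega_{ijk}D_i\xi_k+\tfrac12(K\xi)_j .$$

Using $[D_i,D_j]=\sum\omega_{ijk}D_k+[R_{ij},\cdot\,]$ one finds
$$\Delta_1\nabla=\nabla\Delta+\mathcal R,\tag{3.3}$$
where
$$(\mathcal RY)_j=\tfrac12\sum_{i,k}\omega_{ijk}[R_{ik},Y]-\sum_i\Big([\rho_i,[R_{ij},Y]]+[R_{ij},[\rho_i,Y]]\Big).$$

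Let $\delta'_j=\sum_iR'_{ij}\rho_i$ and $\delta''_j=\sum_iR''_{ij}\rho_i$. Writing 1 for the identity of $H$, put
$$e(Y)=\|(HGH)^{1/2}(1-Y)\|^2+\|R'(1-Y)\|^2+\|\delta'(1-Y)\|^2+\|R''Y\|^2+\|\delta''Y\|^2 .$$

Split $\mathcal R$ according to $R=R'+R''$. The first part annihilates 1, so in it we may replace $Y$ by $Y-1$. In every resulting word this factor is adjacent to $R$, or to $\sum_iR_{ij}\rho_i$ or its transpose. Hence $\|\mathcal RY\|^2\le Ce(Y)$.

Each $\nabla_i$ is skew, so $\Delta_1\ge\frac18$. Pairing (3.3) with $\nabla Y$ gives the Bochner inequality
$$\|\nabla Y\|^2\le16\|\Delta Y\|^2+Ce(Y).\tag{3.4}$$

**Lemma 3.3.** *For every $\gamma>0$ there is a tight symmetric $X$ with $\|\nabla X\|^2+e(X)\le\gamma$ for all large $m$.*

**Proof.** The operator $e^{s\nabla_i}$ acts by an orthogonal map on each of the three legs of $\xi$. So it preserves both $|\cdot|_\infty$ and $\|\cdot\|$. The operator $e^{t\nabla_i^2}$ is a Gaussian average of these. By the product formula, $e^{-t\Delta_1}$ has norm at most $e^{-t/8}$ for both norms.

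By Lemma 1.1, $\Delta_1$ is uniformly bounded for both norms. Therefore $\Delta_1^{-1}=\int_0^\infty e^{-t\Delta_1}dt$ is a limit of polynomials in $\Delta_1$, uniformly in $m$ and for both norms. By Lemma 3.2, $\Delta_1$ preserves remote families. Hence so does $\Delta_1^{-1}$.

Put
$$\xi=\Delta_1^{-1}\nabla S_\lambda,\qquad X=S_\lambda-\nabla^*\xi .$$
Then $\xi$ and $\nabla^*\xi$ are remote, $X$ is tight for each $\lambda$, and $1-X=(H-S_\lambda)+\nabla^*\xi$. Lemma 3.2 gives $\operatorname{Lim}e(X)=0$.

The adjoint of (3.3) gives $\Delta X=\mathcal R^*\xi$. Each word in $\mathcal R^*\xi$ contains $\xi$ together with $R'$ or $R''$, possibly contracted with $\omega$. Such a contraction preserves tightness and negligibility. So $\operatorname{Lim}\|\Delta X\|=0$, again by Lemma 3.2. Now apply (3.4) and fix a small $\lambda$. QED

**3.4.** We turn $X$ into a projection. We use the inequality $\|\nabla f(Y)\|\le\operatorname{Lip}(f)\|\nabla Y\|$, which follows by diagonalizing $Y$.

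Let $M$ be a large absolute constant. Let $Y$ minimize
$$F(Y)=32\|\nabla Y\|^2+\tau(Y-Y^2)+M\tau\big(Y(1-2X)\big)$$
over symmetric operators on $H$ with $0\le Y\le1$. We make three variations.

First use $e^{-t\Delta}Y$ for $t\ge0$, which is admissible because the semigroup is positive and unital. The derivative of $F$ at $t=0$ is non-negative, so
$$32\|\Delta Y\|^2\le\|\nabla Y\|^2+M\|\nabla X\|\,\|\nabla Y\|.$$
With (3.4) this gives
$$\|\nabla Y\|^2\le M^2\gamma+Ce(Y).\tag{3.5}$$

Second, let $f$ be 1 on $(-\infty,\frac14]$, be 0 on $[\frac13,\infty)$, and be linear in between. Put
$$f_0=f(X),\qquad f_1=f(1-X),\qquad c=\tau(f_0Y)+\tau\big(f_1(1-Y)\big).$$
Along $e^{-tf_0}Ye^{-tf_0}$, the three terms of $F$ have derivatives at $t=0$ at most
$$C(\|\nabla Y\|^2+\gamma),\qquad 2\tau(f_0Y),\qquad -\tfrac23M\tau(f_0Y).$$
The same argument applies to $1-Y$ and $f_1$. Hence
$$(\tfrac23M-2)\,c\le C(\|\nabla Y\|^2+\gamma).\tag{3.6}$$

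Since $(1-f_0)^2\le16X^2$ and $(1-f_1)^2\le16(1-X)^2$, we also have $e(Y)\le C(\gamma+c)$. The constants $C$ in these three estimates do not depend on $M$. Fixing $M$ large, we obtain
$$\|\nabla Y\|^2+c+e(Y)\le C\gamma .$$

Third, put $Z=Y-Y^2$. Then $Y\pm tZ$ is admissible for $0\le t\le1$. The second variation gives
$$\|Z\|^2\le32\|\nabla Z\|^2\le32\|\nabla Y\|^2.$$
Let $Q$ be the spectral projection of $Y$ for $(\frac12,1]$. Then $\|Q-Y\|\le2\|Z\|$. Consequently
$$\|\nabla Q\|^2+\tau\big(G(H-Q)\big)+\|f_0Q\|^2\le C\gamma.\tag{3.7}$$

In particular $Q$ is within $C\sqrt\gamma$ of $Q'=(1-f_0)Q(1-f_0)$, and $0\le Q'\le16X^2$. Since $X$ is tight, $\tau(Q)=\|Q\|^2$ is bounded as $m\to\infty$.

For any positive operator $T$ on $V$ we have $\|Q^\perp TQ^\perp\|=\|T^{1/2}Q^\perp T^{1/2}\|$. Hence
$$\|Q^\perp TQ^\perp\|\le\|(H-Q)T(H-Q)\|+\|H^\perp TH^\perp\|.$$
Take $T=G+\Phi Q$. Since $T$ is bounded and $\tau\big((H-Q)\Phi Q\big)=\frac12\|\nabla Q\|^2$, (3.7) bounds the first term by $C\sqrt\gamma$.

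For the second term, note that $\|wH^\perp\|^2\le2\lambda_m$. So $H^\perp GH^\perp$ and $H^\perp\Phi(S_\lambda)H^\perp$ tend to 0 in norm, for each fixed $\lambda$. By tightness the same holds for $H^\perp\Phi(X^2)H^\perp$, and hence for $H^\perp\Phi(Q')H^\perp$. The second term is therefore at most $C\sqrt\gamma+o(1)$.

If $\gamma$ is small and $m$ is large, $Q$ contradicts the choice of $V_m$. This proves Proposition 3.1. QED

**3.5. Proof of Theorem 0.1.** Place all spaces in one real Hilbert space, and define
$$\operatorname{dist}(V,V')^2=|\omega-\omega'|_2^2+|1_V-1_{V'}|_2^2 .$$
Among spaces with $K$ bounded, $\sqrt\Xi$ is a Lipschitz function for this distance, by Lemma 1.1(b).

We show that any $V$ can be moved a distance at most $C\sqrt\Xi$ so that $\Xi$ is replaced by at most $\Xi/4$. In the four steps below, $\Xi$ denotes the initial value.

We first record the effect of restricting $\omega$ to the orthocomplement of a projection $Q$. Let $z$ run over an orthonormal basis of the range of $Q$, so that $\sum_zA_z^tA_z=\Phi Q$. Then:

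- the new $K$ is $Q^\perp KQ^\perp-b$, where $0\le b\le2Q^\perp\Phi(Q)Q^\perp$;
- the new $J$ is the restriction of $J$ plus three signed permutations of the restriction of $\sum_zA_z\otimes A_z$.

*Step 1: arrange that $\frac12\le K\le2$.* Delete the spectral projection $Q$ of $K$ for $(2,\infty)$. Here
$$\operatorname{tr}(KQ)\le\operatorname{tr}(K^2Q)\le4\Xi,\qquad \Big|\sum A_z\otimes A_z\Big|_2^2=\operatorname{tr}(K^2Q),\qquad 0\le b\le2.$$
So the squared distance moved and the new error are at most $C\Xi$.

There are now at most $C\Xi$ orthonormal eigenvectors $v$ of $K$ with eigenvalue below $\frac12$. For each one, adjoin two new unit vectors $v',v''$ and set $\omega(v,v',v'')=1/\sqrt2$. This adds 1 to $K$ on $v,v',v''$. Now $\frac12\le K\le2$, and the squared distance and the error are still at most $C\Xi$.

*Step 2: remove the concentrated error.* Delete the projection given by Proposition 3.1, for a value of $\theta$ to be fixed below. The new operator $\sum J_{ij}^tJ_{ij}$ is at most $C\,Q^\perp(G+\Phi Q)Q^\perp$. Together with the formula for the new $K$, this gives
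$$\varepsilon_4^4\le C\theta\,\Xi .$$
The squared distance moved and $\varepsilon_2^2$ are at most $C_\theta\Xi$. Denote the resulting space again by $V$. It has $K\le2$.

*Step 3: pass to $W$.* By Proposition 2.2, $K_W\le C$ and
$$|J_W|_2^2+\|K_W-1\|_4^4\le C\theta\,\Xi.\tag{3.8}$$

To estimate the distance, use $q=2$. By (2.2) and (2.4), both $\pi\pi^t-1$ and $\pi^t\pi-1_W$ have Hilbert–Schmidt norm at most $C\varepsilon_2$. So $\pi$ is within $C\varepsilon_2$ of a partial isometry whose kernel and cokernel have dimension at most $C\varepsilon_2^2$. Glue $W$ to $V$ along this partial isometry.

By (2.5), (2.1) and Lemma 2.1, the tensor $\langle[X,Y],Z\rangle$ is within $C\varepsilon_2$ of $\omega(\pi X,\pi Y,\pi Z)$ in Hilbert–Schmidt norm. Hence $\operatorname{dist}(V,W)\le C\varepsilon_2$.

*Step 4: normalize the Killing form.* We work in $W$ and drop the subscript. By (2.1) and (2.2), the tensor $\omega(Kx,y,z)$ is within $C|J|_2$ of an alternating tensor. So moving $K$ from one leg of $\omega$ to another changes the result by at most $C|J|_2$. By diagonalization, the same holds for $L=\max(K,\frac12)^{-1/6}$, which is a Lipschitz function of $K$.

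Put $\omega'(x,y,z)=\omega(Lx,Ly,Lz)$. In the diagrams for $J'$ and $K'$, move all six copies of $L$ to one free leg. Lemma 1.1(b) gives
$$|J'|_2+|K'-L^6K|_2\le C|J|_2 .$$
The operator $L^6K-1$ is bounded and is supported where $K<\frac12$. By (3.8) that subspace has dimension at most $C\theta\Xi$. The new error is therefore at most $C\theta\Xi$, with $C$ independent of $\theta$. Finally,
$$|\omega'-\omega|_2\le C|K-1|_2\le C\varepsilon_2.$$

Fix $\theta$ so that $C\theta\le\frac14$, and repeat the four steps indefinitely. The distances moved have sum at most $C\sqrt\Xi$. Hence the projections converge in Hilbert–Schmidt norm to a projection of finite rank, and the 3-forms converge to a 3-form on its range.

The limit has $J=0$ and $K=1$. It is a real Lie algebra whose Killing form is the negative definite form $B$, so it is compact and semisimple. QED
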